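\documentclass{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cptwo}{\mathbb{C}P^{2}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\ord}{\operatorname{ord}}
\newcounter{bean}
\newenvironment{letterlist}{\begin{list}{\rm(\alph{bean})}{\usecounter{bean}}}{\end{list}}

\begin{document}

\title[$Sp(2)$-gauge groups]{The homotopy types of $Sp(2)$-gauge groups over arbitrary closed four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, at every prime, the homotopy types of $Sp(2)$-gauge groups over any closed, connected four-manifold. If the manifold is not Spin, the classification holds integrally. The answer depends on whether there is a Spin structure, which corrects a theorem of So and Theriault.
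\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a topological group and let $P\to X$ be a principal $G$-bundle. The automorphisms of $P$ covering the identity of $X$ form a topological group, called the \emph{gauge group} of $P$. Its classifying space is a component of $\Map(X,BG)$~\cite{AB,Go}, and through this space homotopy theory enters the study of moduli spaces of connections.

If $X$ is a connected finite complex and $G$ is a compact, connected Lie group, these gauge groups fall into finitely many homotopy types~\cite{CS}, and one would like to list them. Over $S^{4}$ this has been done integrally for $SU(2)$~\cite{K} and $SU(3)$~\cite{HK}, and after localization for $Sp(2)$~\cite{Th1}; for $G_{2}$ and $Sp(n)$ see~\cite{Ka} and~\cite{KK}. The results for $SU(2)$ and $SU(3)$ have counterparts over simply-connected four-manifolds~\cite{KT,Th2}. For non-simply-connected four-manifolds, product decompositions of gauge groups are given in~\cite{So,ST2}, under hypotheses that require orientability and exclude $2$-torsion in homology.

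This paper treats $G=Sp(2)$ and any closed, connected four-manifold $M$. Principal $G$-bundles over $M$ correspond to elements of $H^{4}(M;\Z)$, which is $\Z$ if $M$ is orientable and $\Z/2$ otherwise. Write $\g_{k}(M)$ for the gauge group corresponding to $k$ times a generator. A homotopy equivalence $\g_{k}(M)\to\g_{\ell}(M)$ is a \emph{fibre homotopy equivalence} if it commutes up to homotopy with the maps to $G$ given by evaluation at the basepoint. Write $(a,b)$ for the greatest common divisor of $a$ and $b$, and put
\[
m(M)=\begin{cases}
40 & \text{if $M$ is Spin,}\\
20 & \text{if $M$ is orientable but not Spin,}\\
2 & \text{if $M$ is not orientable.}
\end{cases}
\]

\begin{theorem}\label{local}
Let $M$ be a closed, connected four-manifold and let $m=m(M)$. The following are equivalent:
\begin{letterlist}
\item $(m,k)=(m,\ell)$;
\item $\g_{k}(M)$ and $\g_{\ell}(M)$ are fibre homotopy equivalent rationally and at every prime;
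\item $\g_{k}(M)$ and $\g_{\ell}(M)$ are homotopy equivalent at every prime.
\end{letterlist}
\end{theorem}

\begin{theorem}\label{integral}
With $M$ and $m$ as above, the following hold without localization.
\begin{letterlist}
\item If $M$ is not Spin, then $\g_{k}(M)\simeq\g_{\ell}(M)$ if and only if $(m,k)=(m,\ell)$. In that case there is a fibre homotopy equivalence.
\item If $M$ is Spin, the same is true provided that $k$ is even or $k\equiv\pm\ell\pmod 8$.
\item For all $M$, $k$ and $\ell$, we have $\g_{k}(M)\times S^{7}\simeq\g_{\ell}(M)\times S^{7}$ if and only if $(m,k)=(m,\ell)$.
\end{letterlist}
\end{theorem}

We make three comments. First, the closest earlier work is that of So and Theriault~\cite{ST1}, where $M$ is simply-connected. They show that $(40,k)=(40,\ell)$ gives local fibre homotopy equivalences, and that $\g_{k}(\cptwo)\simeq\g_{\ell}(\cptwo)$ forces $(20,k)=(20,\ell)$. They leave open whether $20$ can be replaced by $40$ in the second statement. Our theorems show that it cannot, and close the gap for every fundamental group.

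Second, \cite[Theorem 1.1(b)]{ST1} asserts that a fibre homotopy equivalence forces $(40,k)=(40,\ell)$, whether or not $M$ is Spin. This is incorrect for non-Spin manifolds: for example, $\g_{20}(\cptwo)$ is fibre homotopy equivalent to $\g_{0}(\cptwo)$. The reason is the relation in Proposition~\ref{key}. In Remark~\ref{error} we locate the faulty step in~\cite{ST1} and check that the obstruction found there disappears once the step is corrected. So the Spin and non-Spin cases differ by a factor of two, just as they do for $SU(2)$ and $SU(3)$.

Third, there are exactly six integral homotopy types if $M$ is orientable but not Spin, and exactly two if $M$ is not orientable. If $M$ is Spin there are exactly eight types in the sense of Theorem~\ref{local}, and between eight and ten integral types. We have not been able to decide whether $S^{7}$ can be cancelled in Theorem~\ref{integral}(c) for the two remaining pairs, $\{k,\ell\}=\{1,3\}$ and $\{5,15\}$.

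\section{Recasting the problem}

In this section we describe $\g_{k}(M)$ as a homotopy pullback and isolate the calculation on which the classification rests.

From now on $G=Sp(2)$. Maps and homotopy classes are pointed. We write $G^{X}$ for $\Map^{*}(X,G)$, a topological group under pointwise multiplication. Since $G$ is connected, translation identifies any two components of $\g_{k}(M)$ as spaces over $G$. Statements about localization will therefore refer to the identity component. Nothing is lost, since by Proposition~\ref{pullback} the set of components is $[M,G]$ for every~$k$.

There is a principal bundle
\[
S^{3}\xrightarrow{\ i\ }G\xrightarrow{\ q\ }S^{7},
\]
whose connecting homomorphism sends the identity of $S^{7}$ to a generator $\omega$ of $\pi_{6}(S^{3})\cong\Z/12$. We have $G=A\cup e^{10}$, where $A=S^{3}\cup_{\omega}e^{7}$, and $q|_{A}$ collapses the bottom cell. Let $\eta\colon S^{3}\to S^{2}$ be the Hopf map and let $\eta_{n}\colon S^{n+1}\to S^{n}$ be its iterated suspension.

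\begin{lemma}[Mimura--Toda~\cite{MT}]\label{MT}
The following table gives $\pi_{n}(G)$.
\[
\begin{array}{|c|c|c|c|c|c|c|c|c|}\hline
n&4&5&6&7&8&9&10&13\\ \hline
\pi_{n}(G)&\Z/2&\Z/2&0&\Z&0&0&\Z/120&\Z/4\oplus\Z/2\\ \hline
\end{array}
\]
The first two groups are generated by $i\circ\eta_{3}$ and $i\circ\eta_{3}^{2}$. The group $\pi_{7}(G)$ has a generator $c$ for which $q\circ c$ has degree $12$.\qed
\end{lemma}

Define $\partial\colon G\to\Omega^{3}G$ by $\partial(g)(x)=xgx^{-1}g^{-1}$ for $x\in S^{3}\subset G$. This is the adjoint of the Samelson product $\langle i,1\rangle$. Let $\partial_{A}$ be its restriction to $A$.

\begin{theorem}[Choi--Hirato--Mimura~\cite{CHM}, Theriault~\cite{Th1}]\label{forty}
Both $\partial_{A}\in[A,\Omega^{3}G]$ and $\partial\in[G,\Omega^{3}G]$ have order $40$.\qed
\end{theorem}

Since $\pi_{6}(G)=0$, the map $\partial_{A}$ is null homotopic on $S^{3}$. Fix $a\in\pi_{7}(\Omega^{3}G)$ with
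\begin{equation}\label{a}
\partial_{A}\simeq a\circ q|_{A}.
\end{equation}

Up to homotopy, $M=L\cup_{f}e^{4}$, where $L$ is a connected finite complex of dimension at most $3$. For smooth $M$ this comes from a Morse function; in general see~\cite[Theorem 2.4]{W}. Let $\pi\colon M\to S^{4}$ collapse $L$, and put $N=\Map^{*}(M,BG)$. The Puppe sequence of $f$ gives a homotopy fibration
\begin{equation}\label{puppe}
G^{L}\xrightarrow{\ f^{*}\ }\Omega^{3}G\xrightarrow{\ \pi^{*}\ }N,
\end{equation}
in which $f^{*}$ is a homomorphism of topological groups. For a map $\alpha\colon G\to\Omega^{3}G$, let
\[
E(\alpha)=\{(g,y,w): g\in G,\ y\in G^{L},\ w\text{ a path from }\alpha(g)\text{ to }f^{*}(y)\},
\]
regarded as a space over $G$. This is the homotopy pullback of $\alpha$ and $f^{*}$. By~\eqref{puppe} it is also the homotopy fibre of $\pi^{*}\circ\alpha$. The fibre of $E(\alpha)\to G$ is the homotopy fibre of $f^{*}$, a topological group equivalent to $G^{M}\simeq\Omega N$.

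\begin{proposition}\label{pullback}
There is a homotopy equivalence $\g_{k}(M)\simeq E(k\partial)$ over $G$.
\end{proposition}

\begin{proof}
The argument is the usual one; compare~\cite[Section 3]{ST1}. By~\cite{AB,Go}, $B\g_{k}(M)$ is the component $\Map_{k}(M,BG)$ containing the classifying map. So $\g_{k}(M)\to G$ is the homotopy fibre of the connecting map $G\to\Map^{*}_{k}(M,BG)$ of the evaluation fibration. The bundle is pulled back along $\pi$, so by naturality this connecting map is the composite
\[
G\xrightarrow{\ \partial_{k}\ }\Omega^{4}_{k}BG\xrightarrow{\ \pi^{*}\ }\Map^{*}_{k}(M,BG),
\]
where $\partial_{k}$ is the connecting map for $S^{4}$. The coaction $M\to M\vee S^{4}$ makes $\Omega^{4}BG$ act on $N$, and $\pi^{*}$ is equivariant up to homotopy. Acting by an element of degree $-k$ identifies the last two spaces with the components of the constant maps, compatibly with $\pi^{*}$. By Lang's theorem~\cite{L}, $\partial_{k}$ then becomes the adjoint of $\langle ki,1\rangle$, which is $k\partial$. Sign conventions do not matter, since pointwise inversion identifies $E(\alpha)$ with $E(-\alpha)$.
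\end{proof}

Let $\ord(M)$ be the least positive integer $n$ for which $\pi^{*}\circ n\partial$ is null homotopic. For $M=\cptwo$ this is the ``order'' studied in~\cite{ST1}. Define $\ord_{A}(M)$ in the same way using $\partial_{A}$. By adjunction we regard $\partial$ as an element of $\pi_{3}(G^{G})$ and $\partial_{A}$ as an element of $\pi_{3}(G^{A})$. By~\eqref{puppe}, $\ord(M)$ and $\ord_{A}(M)$ are the orders of these elements in the cokernels of the homomorphisms
\begin{equation}\label{cokernels}
f^{*}\colon[L,G^{G}]\to\pi_{3}(G^{G})\qquad\text{and}\qquad f^{*}\colon[L,G^{A}]\to\pi_{3}(G^{A}).
\end{equation}
In particular, $\ord_{A}(M)$ divides $\ord(M)$, which divides $40$. Sections~\ref{sec:prelim} and~\ref{sec:order} prove the following.

\begin{theorem}\label{order}
For every closed, connected four-manifold, $\ord_{A}(M)=\ord(M)=m(M)$.
\end{theorem}

\section{A method for comparing the gauge groups}

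We use $\ord(M)$ to construct equivalences and $\ord_{A}(M)$ to rule them out. The use of power maps in the first step follows~\cite{Th1,Th2}.

\begin{lemma}\label{shear}
If $k\equiv\ell\pmod{\ord(M)}$, then $\g_{k}(M)$ and $\g_{\ell}(M)$ are fibre homotopy equivalent.
\end{lemma}

\begin{proof}
There is a map $\lambda\colon G\to G^{L}$ such that $\ell\partial$ is homotopic to the pointwise product $\beta=(k\partial)\cdot(f^{*}\circ\lambda)$. The formula
\[
(g,y,w)\mapsto\bigl(g,\ y\cdot\lambda(g),\ w\cdot f^{*}(\lambda(g))\bigr)
\]
defines a homeomorphism $E(k\partial)\to E(\beta)$ over $G$.
\end{proof}

\begin{proposition}\label{upper}
Let $n=\ord(M)$. If $(n,k)=(n,\ell)$, then $\g_{k}(M)$ and $\g_{\ell}(M)$ are fibre homotopy equivalent rationally and at every prime.
\end{proposition}

\begin{proof}
Fix a prime $p$, and let $u$ be an integer prime to $p$. The map $(g,y,w)\mapsto(g,y^{u},w^{u})$ from $E(k\partial)$ to $E(uk\partial)$ lies over $G$ and is the $u^{th}$ power map on the fibre. By the five lemma it is a $p$-local equivalence of identity components.

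Write $n=p^{r}n'$ with $n'$ prime to $p$. By hypothesis there is an integer $v$ prime to $p$ with $vk\equiv\ell\pmod{p^{r}}$. Then $n'vk\equiv n'\ell\pmod n$. Using Lemma~\ref{shear} in the middle, we obtain $p$-local equivalences over $G$
\[
\g_{k}(M)\longrightarrow\g_{n'vk}(M)\simeq\g_{n'\ell}(M)\longleftarrow\g_{\ell}(M).
\]
These are also rational equivalences.
\end{proof}

For a pointed space $X$, let $Q(X)$ be the quotient of $\pi_{6}(X)$ by the subgroup generated by all $x\circ\omega$ with $x\in\pi_{3}(X)$. If $X$ is an $H$-space then $x\mapsto x\circ\omega$ is a homomorphism and $Q(X)$ is its cokernel. This invariant is used for $\g_{k}(\cptwo)$ in~\cite[Section 7]{ST1}. The next proposition determines how it depends on $k$ without calculating it, so no decomposition of $M$ or of $\g_{k}(M)$ is needed.

\begin{proposition}\label{Q}
There is an element $\beta\in Q(\Omega N)$ of order $\ord_{A}(M)$ such that $Q(\g_{k}(M))\cong Q(\Omega N)/\langle k\beta\rangle$ for every $k$.
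\end{proposition}

\begin{proof}
Let $b=\pi^{*}\circ a\in\pi_{7}(N)$, let $\bar b\in\pi_{6}(\Omega N)$ be its adjoint, and let $\beta$ be the class of $\bar b$. For an integer $t$, we have $t\beta=0$ if and only if $tb$ factors through $\Sigma\omega$. By the cofibration $A\to S^{7}\to S^{4}$, this holds if and only if $(tb)\circ q|_{A}$ is null homotopic. By~\eqref{a} the latter map is $\pi^{*}\circ t\partial_{A}$. So $\beta$ has order $\ord_{A}(M)$.

Let $E$ be the homotopy fibre of $(kb)\circ q\colon G\to N$. This map and $\pi^{*}\circ k\partial$ have homotopic restrictions to $A$. As $A\to G$ is $9$-connected, the homotopy fibre of the common restriction maps to both $E$ and $\g_{k}(M)$, inducing isomorphisms on homotopy groups through dimension $8$. Hence $Q(\g_{k}(M))\cong Q(E)$, and composition with $\omega$ is additive on $\pi_{3}(E)$. There is a map of homotopy fibration sequences
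\[
\begin{CD}
\Omega S^{7}@>>>S^{3}@>{i}>>G@>{q}>>S^{7}\\
@VV{\Omega(kb)}V @VV{x}V @| @VV{kb}V\\
\Omega N@>{j}>>E@>>>G@>>>N.
\end{CD}
\]
Since $\pi_{6}(G)=0$ and $q\circ c$ has degree $12$, the map $j_{*}$ identifies $\pi_{6}(E)$ with $\pi_{6}(\Omega N)/\langle12k\bar b\rangle$. The group $\pi_{3}(E)$ is generated by $j_{*}\pi_{3}(\Omega N)$ and $x$. The left square gives $x\circ\omega=\pm j_{*}(k\bar b)$. Therefore $Q(E)\cong Q(\Omega N)/\langle k\beta\rangle$.
\end{proof}

\begin{corollary}\label{lower}
Let $n=\ord_{A}(M)$. Suppose that $\g_{k}(M)$ and $\g_{\ell}(M)$ are homotopy equivalent at every prime, or that $\g_{k}(M)\times S^{7}\simeq\g_{\ell}(M)\times S^{7}$. Then $(n,k)=(n,\ell)$.
\end{corollary}

\begin{proof}
The abelian group $Q(\Omega N)$ is finitely generated, being a quotient of $[\Sigma^{6}M,G]$. Let $T$ be its torsion subgroup. The element $k\beta$ lies in $T$ and has order $n/(n,k)$. So the torsion subgroup of $Q(\g_{k}(M))$ has order $|T|\cdot(n,k)/n$.

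All the spaces in the statement are $H$-spaces whose translations are homeomorphisms, so we may assume that the equivalences preserve basepoints. Since $Q$ commutes with localization and $Q(X\times S^{7})\cong Q(X)$, either hypothesis gives $|T|\cdot(n,k)/n=|T|\cdot(n,\ell)/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}, given Theorem~\ref{order}]
Proposition~\ref{upper} shows that (a) implies~(b). Clearly (b) implies (c). Corollary~\ref{lower} shows that (c) implies (a).
\end{proof}

\section{Preliminary information on the class $20\partial$}\label{sec:prelim}

The goal of this section is Proposition~\ref{key}, which writes $20\partial\in\pi_{3}(G^{G})$ as a composite with $\eta$. We identify $\pi_{n}(G^{X})$ with $[\Sigma^{n}X,G]$, where $\Sigma^{n}X=S^{n}\wedge X$. Composition with $\eta$ then corresponds to composition with $\eta\wedge1_{X}$. We begin by recording what is needed about spheres. Stable homotopy groups are denoted by~$\pi_{*}^{s}$.

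\begin{lemma}[Toda~\cite{To}]\label{Toda}
The following hold:
\begin{letterlist}
\item $\eta_{3}^{3}=6\omega$, every suspension of $\omega$ has order $12$, $\pi_{8}(S^{5})\cong\Z/24$, and $\pi_{8}(S^{3})\cong\Z/2$;
\item $\pi^{s}_{4}=\pi^{s}_{5}=0$, and stabilization is an isomorphism $\pi_{n+6}(S^{n})\to\pi_{6}^{s}\cong\Z/2$ for $n\geq5$;
\item stabilization maps $\pi_{14}(S^{6})\cong\Z/24\oplus\Z/2$ onto $\pi_{8}^{s}\cong(\Z/2)^{2}$, so its kernel is $2\pi_{14}(S^{6})$;
\item $\pi_{14}(S^{5})\cong(\Z/2)^{3}$.\qed
\end{letterlist}
\end{lemma}

The next two lemmas concern $A$. Their $2$-local forms are in~\cite[Section 6]{ST1}. We give short proofs so that nothing below depends on that paper.

\begin{lemma}\label{GA}
Restriction to $S^{3}$ gives isomorphisms $\pi_{1}(G^{A})\cong\pi_{4}(G)\cong\Z/2$ and $\pi_{2}(G^{A})\cong\pi_{5}(G)\cong\Z/2$. The group $\pi_{3}(G^{A})$ is a quotient of $\Z/120$.
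\end{lemma}

\begin{proof}
Apply Lemma~\ref{MT} to the exact sequence
\[
\pi_{n+7}(G)\to\pi_{n}(G^{A})\to\pi_{n+3}(G)\to\pi_{n+6}(G).
\]
When $n=1$ the last homomorphism is zero because $\pi_{7}(G)$ is torsion-free.
\end{proof}

Let $\phi_{A}\colon\Sigma^{2}A\to G$ represent the nonzero element of $\pi_{2}(G^{A})$.

\begin{lemma}\label{etaA}
In $\pi_{3}(G^{A})$ we have $\phi_{A}\circ\eta=20\partial_{A}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{forty}, $20\partial_{A}$ is the only element of order $2$ in the cyclic group $\pi_{3}(G^{A})$. Since $G^{A}$ is a group, composition with $\eta$ is additive, so $2(\phi_{A}\circ\eta)=0$. It therefore suffices to show that $\phi_{A}\circ\eta\neq0$.

By Lemma~\ref{Toda}(a), $\Sigma^{2}\omega$ is divisible by $2$, and so $\eta_{3}^{2}\circ\Sigma^{2}\omega=0$. Thus $\eta_{3}^{2}$ extends to a map $\psi\colon\Sigma^{2}A\to S^{3}$, and $\phi_{A}\simeq i\circ\psi$ by Lemma~\ref{GA}. Suppose that $i\circ\psi\circ(\eta\wedge1_{A})$ is null homotopic. Then $\psi\circ(\eta\wedge1_{A})$ lifts through the connecting map $\Omega S^{7}\to S^{3}$ to a map $\Sigma^{3}A\to\Omega S^{7}$, of degree $d$ on the bottom cell, say. Restricting to that cell gives $d\omega=\eta_{3}^{3}=6\omega$. On the other hand, the adjoint $\Sigma^{4}A\to S^{7}$ extends a self-map of $S^{7}$ of degree $\pm d$. So $d\Sigma^{4}\omega=0$ and $12$ divides $d$, a contradiction.
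\end{proof}

To pass from $A$ to $G$ we must control the top cell. The following splitting is due to Mimura~\cite{Mi}; see also~\cite{MO}, where homotopy groups of $G^{G}$ are calculated.

\begin{lemma}\label{split}
There is a map $s\colon S^{12}\to\Sigma^{2}G$ which, together with the inclusion, gives a homotopy equivalence $\Sigma^{2}A\vee S^{12}\to\Sigma^{2}G$.
\end{lemma}

\begin{proof}
As $G$ is parallelizable, the attaching map of its top cell is stably trivial. So it is enough to show that stabilization is injective on $\pi_{11}(\Sigma^{2}A)$. The Blakers--Massey theorem gives $\pi_{n}(\Sigma^{2}A,S^{5})\cong\pi_{n}(S^{9})$ for $n\leq12$, and hence an exact sequence
\[
\pi_{12}(S^{9})\to\pi_{11}(S^{5})\to\pi_{11}(\Sigma^{2}A)\to\pi_{11}(S^{9}).
\]
Stabilization is an isomorphism on the first and last groups by the Freudenthal theorem, and on the second by Lemma~\ref{Toda}(b). Comparison with the stable exact sequence shows that it is injective on the third.
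\end{proof}

\begin{lemma}\label{stable}
If $\xi\colon S^{13}\to\Sigma^{2}A$ is stably trivial, then $\phi_{A}\circ\xi$ is null homotopic.
\end{lemma}

\begin{proof}
By the Blakers--Massey theorem, $\pi_{14}(\Sigma^{3}A,S^{6})\cong\pi_{14}(S^{10})=0$. So $\Sigma\xi$ is the image of some $\zeta\in\pi_{14}(S^{6})$. Since $\pi_{5}^{s}=0$, the map $\pi_{14}^{s}(S^{6})\to\pi_{14}^{s}(\Sigma^{3}A)$ is injective. Thus $\zeta$ is stably trivial, and $\zeta=2\zeta'$ for some $\zeta'$ by Lemma~\ref{Toda}(c).

Let $\phi'\colon\Sigma^{3}A\to BG$ be adjoint to $\phi_{A}$. Its restriction to $S^{6}$ is adjoint to $i\circ\eta_{3}\circ\eta_{4}$, so it factors through $\eta_{5}$. Hence $\phi'\circ\Sigma\xi$ factors through $\eta_{5}\circ2\zeta'=2(\eta_{5}\circ\zeta')$, which is zero by Lemma~\ref{Toda}(d). Now take adjoints.
\end{proof}

\begin{proposition}\label{key}
There is an element $\phi\in\pi_{2}(G^{G})$ with $2\phi=0$ and $\phi\circ\eta=20\partial$.
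\end{proposition}

\begin{proof}
By Lemma~\ref{split} there is a retraction $r\colon\Sigma^{2}G\to\Sigma^{2}A$ with $r\circ s$ null homotopic. Put $\phi=\phi_{A}\circ r$. Precomposition with $r$ respects pointwise multiplication, so $2\phi=0$.

We compare the maps $\phi\circ(\eta\wedge1_{G})$ and $20\partial$ on the two summands of $\Sigma^{3}G\simeq\Sigma^{3}A\vee S^{13}$. On $\Sigma^{3}A$ they agree by Lemma~\ref{etaA}. On $S^{13}$ the map $20\partial$ is trivial, because $\pi_{13}(G)$ has exponent $4$. The other map restricts to $\phi_{A}\circ\xi$, where
\[
\xi=r\circ(\eta\wedge1_{G})\circ\Sigma s\colon S^{13}\to\Sigma^{2}A.
\]
In the stable category multiplication by $\eta$ commutes with every map, so stably $\xi=r\circ s\circ\eta_{12}=0$. By Lemma~\ref{stable}, $\phi_{A}\circ\xi$ is trivial as well.
\end{proof}

\section{Determining $\ord(M)$ and $\ord_{A}(M)$}\label{sec:order}

We now study the images of the homomorphisms~\eqref{cokernels}. Two facts about $M$ are used. First, $f$ induces zero on $H_{3}(\ ;\Z/2)$, and also on $H_{3}(\ ;\Z)$ if $M$ is orientable, because the top cell carries the fundamental class. Second, by the Wu formula, an orientable $M$ is Spin if and only if $z^{2}=0$ for all $z\in H^{2}(M;\Z/2)$.

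Let $P=S^{2}\cup_{2}e^{3}$, with bottom cell $\iota\colon S^{2}\to P$. Recall that $\pi_{3}(P)\cong\Z/4$ is generated by $\iota\circ\eta$. A map $u\colon L\to P$ pulls the generator of $H^{2}(P;\Z/2)$ back to a class $z_{u}\in H^{2}(L;\Z/2)\cong H^{2}(M;\Z/2)$.

\begin{lemma}\label{moore}
Every class in $H^{2}(M;\Z/2)$ equals $z_{u}$ for some $u$. If $u\circ f=t(\iota\circ\eta)$, then $t$ is odd if and only if $z_{u}^{2}\neq0$.
\end{lemma}

\begin{proof}
The first statement holds because $P\to K(\Z/2,2)$ is $3$-connected and $\dim L\leq3$. For the second, $u$ extends to a map $M\to P\cup_{t(\iota\circ\eta)}e^{4}$ of degree one on the top cell. In the mod-$2$ cohomology of the target, the square of the two-dimensional generator is $t$ times the top class, as one sees by restricting to $S^{2}\cup_{t\eta}e^{4}$.
\end{proof}

The next lemma is what allows the fundamental group of $M$ to be arbitrary.

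\begin{lemma}\label{pione}
Every homomorphism $\pi_{1}(M)\to\pi_{1}(G^{A})$ is induced by a map $M\to G^{A}$.
\end{lemma}

\begin{proof}
Define $\kappa\colon SO(5)\cong G/\{\pm1\}\to G^{A}$ by $\kappa(g)(x)=gxg^{-1}x^{-1}$. The fundamental group of $G/\{\pm1\}$ is generated by the path of scalar matrices $e^{\pi\mathbf{i}t}I$, $0\leq t\leq1$. Conjugation by these matrices preserves $S^{3}=Sp(1)$, and acts on it through a loop of rotations $R_{t}$ of the imaginary quaternions which generates $\pi_{1}(SO(3))$. So, as a loop in $\Omega^{3}S^{3}$, $R_{t}$ represents the image of this generator under the $J$-homomorphism, which is $\eta_{3}$. The loop $x\mapsto R_{t}(x)x^{-1}$ is its translate to the component of the constant map. Since $i\circ\eta_{3}\neq0$, Lemma~\ref{GA} shows that $\kappa$ is an isomorphism on $\pi_{1}$.

The reflection map $\mathbb{R}P^{4}\to SO(5)$ is also an isomorphism on $\pi_{1}$. Finally, by cellular approximation, every homomorphism $\pi_{1}(M)\to\Z/2$ is induced by a map $M\to\mathbb{R}P^{4}$.
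\end{proof}

\begin{proposition}\label{image}
For any map $v\colon L\to G^{A}$, the class $v\circ f$ is divisible by $2$ in $\pi_{3}(G^{A})$. It is a multiple of $20\partial_{A}$ if $M$ is orientable, and it is zero if $M$ is Spin.
\end{proposition}

\begin{proof}
By Lemma~\ref{pione} there is a map $v_{0}\colon M\to G^{A}$ inducing the same homomorphism as $v$ on $\pi_{1}(L)\cong\pi_{1}(M)$. As $v_{0}|_{L}\circ f$ is null homotopic, replacing $v$ by $v\cdot(v_{0}|_{L})^{-1}$ does not change $v\circ f$. So we may assume that $v$ lifts to the universal covering group $U$ of the identity component of $G^{A}$.

Extend $\phi_{A}\in\pi_{2}(U)$ to a map $\bar\phi_{A}\colon P\to U$, and let $\epsilon$ generate $\pi_{3}(U)$. Their product $P\times S^{3}\to U$ is an isomorphism on $\pi_{2}$ and is onto on $\pi_{3}$, so it is $3$-connected. Hence $v$ lifts further, up to homotopy, to a map $(u,w)\colon L\to P\times S^{3}$. Write $u\circ f=t(\iota\circ\eta)$ and let $d$ be the degree of $w\circ f$. By Lemma~\ref{etaA},
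\[
v\circ f=t(\phi_{A}\circ\eta)+d\epsilon=20t\,\partial_{A}+d\epsilon.
\]
The integer $d$ is even, and is zero if $M$ is orientable. If $M$ is Spin, then $t$ is even by Lemma~\ref{moore}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
Recall that $\ord_{A}(M)$ divides $\ord(M)$, which divides $40$. If $M$ is Spin, then $\ord_{A}(M)=40$ by Theorem~\ref{forty} and Proposition~\ref{image}, and we are done.

Suppose that $M$ is orientable but not Spin. By Proposition~\ref{image}, $20$ divides $\ord_{A}(M)$. By Lemma~\ref{moore} there is a map $u\colon L\to P$ with $u\circ f=t(\iota\circ\eta)$ and $t$ odd. The class $\phi$ in Proposition~\ref{key} satisfies $2\phi=0$, so it extends to a map $\bar\phi\colon P\to G^{G}$. Then
\[
\bar\phi\circ u\circ f=t(\phi\circ\eta)=20\partial,
\]
so $\ord(M)$ divides $20$.

Suppose that $M$ is not orientable. An element of order $40$ in a quotient of $\Z/120$ is not divisible by $2$. So $\ord_{A}(M)\neq1$, by Lemma~\ref{GA} and Proposition~\ref{image}. The cokernel of $f^{*}\colon H^{3}(L;\Z)\to H^{3}(S^{3};\Z)$ is $H^{4}(M;\Z)\cong\Z/2$. By Hopf's theorem there is therefore a map $w\colon L\to S^{3}$ for which $w\circ f$ has degree $2$. Then $\partial\circ w\circ f=2\partial$ in $\pi_{3}(G^{G})$, so $\ord(M)$ divides $2$.
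\end{proof}

This completes the proof of Theorem~\ref{local}.

\begin{remark}\label{error}
The equality $\ord(\cptwo)=20$ contradicts~\cite[Theorem 5.7]{ST1}, so we explain the discrepancy. Take $M=\cptwo$ and localize at $2$. Use Toda's names $\nu_{n}$ and $\nu'$, and let $\underline{2}$ be the degree $2$ map of $S^{4}$. It is shown in~\cite[Section 5]{ST1} that $\pi_{4}(N)$ has a single generator $\gamma$, that $\pi_{7}(N)\cong\Z/8$ and $\pi_{10}(N)\cong\Z/4$, and that $\gamma\circ\underline{2}\circ\nu_{4}$ has order $2$. The obstruction used there is $\gamma\circ\nu_{4}\circ2\nu_{7}$. Its nontriviality rests on~\cite[Lemma 5.4]{ST1}, which says that $\gamma\circ\nu_{4}$ has order $8$.

The proof of that lemma uses the relation $\underline{2}\circ\nu_{4}=4\nu_{4}$. This relation is false, since stably it would give $2\nu=4\nu$. The correct one is $\underline{2}\circ\nu_{4}=4\nu_{4}\pm\Sigma\nu'$. Now $\gamma\circ\Sigma\nu'$ has order at most $2$ by~\cite[Lemma 5.6]{ST1}. It is nonzero, for otherwise $\pi_{7}(N)$ would inject into $[A,N]$, which has four elements by~\cite[Proposition 6.15]{ST1}. It follows that $4(\gamma\circ\nu_{4})=0$, so $\gamma\circ\nu_{4}$ is divisible by $2$. The obstruction is then divisible by $4$ in $\Z/4$, and vanishes.
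\end{remark}

\section{Preliminary information for the integral equivalences}

Hamanaka and Kono~\cite{HK} obtain integral equivalences of $SU(3)$-gauge groups from self-equivalences of a space with finite homotopy groups, built one prime at a time. The identity component $\Omega^{3}_{0}G$ has $\pi_{4}\cong\Z$, so this does not apply directly. However, the $5$-primary part of $\partial$ lies in a retract with finite homotopy groups. We first show that $f^{*}$ is trivial on projection to this retract. For manifolds with no $2$-torsion in homology, the next lemma also follows from~\cite{ST2}.

\begin{lemma}\label{suspension}
If $M$ is orientable, then $\Sigma f$ is null homotopic after localization at $5$.
\end{lemma}

\begin{proof}
Let $X=\Omega\Sigma L$, a connected $H$-space of finite type. The adjoint of $\Sigma f$ factors through $f$, so its Hurewicz image in $H_{3}(X)$ is zero. If $X_{2}$ is the second Postnikov section of $X$, the relative Hurewicz theorem gives a natural exact sequence
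\[
H_{4}(X_{2})\xrightarrow{\ \delta\ }\pi_{3}(X)\longrightarrow H_{3}(X).
\]
It suffices to show that $\delta$ vanishes at $5$. The squaring map $\sigma$ of $X$ induces multiplication by $2$ on homotopy groups, so $\delta\circ(\sigma_{*}-2)=0$.

The mod-$5$ Serre spectral sequence for $X_{2}$ has
\[
E_{2}=H^{*}(K(\pi_{1}X,1);\Z/5)\otimes H^{*}(K(\pi_{2}X,2);\Z/5).
\]
Through degree $4$, this algebra is generated by classes of degrees $1$, $2$ and $3$ on which $\sigma$ acts as multiplication by $2$. So its eigenvalues in degree $4$ are among $2^{2}$, $2^{3}$ and $2^{4}$, none of which is congruent to $2$ modulo $5$. Hence $\sigma_{*}-2$ is invertible on $H_{4}(X_{2};\Z/5)$, and so on the invariant subspace $H_{4}(X_{2})\otimes\Z/5$. By Nakayama's lemma it is surjective on $H_{4}(X_{2})_{(5)}$. Thus $\delta$ vanishes at $5$.
\end{proof}

If $M$ is orientable then $f^{*}\colon G^{L}\to\Omega^{3}G$ takes values in $\Omega^{3}_{0}G$, since $f$ is zero on $H_{3}$ and $\pi_{3}(G)\cong H_{3}(G)$. So $E(\alpha)$ is a homotopy pullback over $\Omega^{3}_{0}G$.

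\begin{lemma}\label{rho}
Let $M$ be orientable. There is an $H$-map $\rho\colon\Omega^{3}_{0}G\to\Omega^{3}_{0}G$ such that:
\begin{letterlist}
\item on each homotopy group, $\rho$ induces an idempotent whose image is a finite $5$-group;
\item $\rho\circ\partial\simeq16\partial$;
\item $\rho\circ f^{*}$ is null homotopic.
\end{letterlist}
\end{lemma}

\begin{proof}
Since $q\circ c$ has degree $12$, the product of $i$ and $c$ is a $5$-local equivalence $S^{3}\times S^{7}\to G$. So there is a map $\tau\colon G\to S^{3}_{(5)}$ for which $\tau\circ i$ is localization. Put $C=\Omega^{3}_{0}(S^{3}_{(5)})$ and $C'=\Omega^{3}_{0}(S^{3}[\frac15])$. The homotopy groups of $\Omega^{3}_{0}S^{3}$ are finite, so $\Omega^{3}_{0}S^{3}\to C\times C'$ is an equivalence of $H$-spaces. Let $h\colon C\to\Omega^{3}_{0}G$ be the restriction of $\Omega^{3}i$ to the first factor. Then $\Omega^{3}\tau\circ h\simeq1$, and $\rho=h\circ\Omega^{3}\tau$ is an $H$-map satisfying (a).

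For (b), write $\partial=16\partial+25\partial$, where the summands have orders $5$ and $8$. The group $[G,C]$ is a finite $5$-group, so $\rho\circ25\partial=0$. The group $[G,\Omega^{3}S^{7}]$ has order prime to $5$, since $\pi_{6}(S^{7})$, $\pi_{10}(S^{7})$ and $\pi_{13}(S^{7})$ do. So $16\partial$ lifts to the finite abelian group $[G,\Omega^{3}_{0}S^{3}]$, and the lift may be chosen in its $5$-primary part $[G,C]$. Thus $16\partial$ factors through $h$ and is fixed by $\rho$.

For (c), the map $\Omega^{3}\tau\circ f^{*}$ factors through
\[
(\Sigma f)^{*}\colon\Map^{*}(\Sigma L,BS^{3}_{(5)})\to\Map^{*}(S^{4},BS^{3}_{(5)}),
\]
which is null homotopic by Lemma~\ref{suspension}.
\end{proof}

The last lemma is modelled on the non-cancellation examples of Hilton and Roitberg~\cite{HR}. Let $p_{1}\colon G\times S^{7}\to G$ be the projection.

\begin{lemma}\label{theta}
There is a self-equivalence $\Theta$ of $G\times S^{7}$ with $\partial\circ p_{1}\circ\Theta\simeq13\partial\circ p_{1}$.
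\end{lemma}

\begin{proof}
Regard $S^{7}$ as the unit octonions, based at $1$, and put
\[
\Theta(g,z)=\bigl(g\cdot c(q(g))\cdot c(z)^{40},\ q(g)\cdot z^{37}\bigr).
\]
We have $H^{*}(G\times S^{7})=\Lambda(x_{3},x_{7},y_{7})$, where $y_{7}$ generates $H^{7}(S^{7})$ and $x_{7}=q^{*}(y_{7})$. The map $\Theta^{*}$ fixes $x_{3}$, sends $x_{7}$ to $13x_{7}+480y_{7}$, and sends $y_{7}$ to $x_{7}+37y_{7}$. As $13\cdot37-480=1$, the map $\Theta$ is a homotopy equivalence.

Let $G$ act on $\Omega^{3}G$ by conjugation, written $y\mapsto{}^{g}y$. The definition of $\partial$ gives $\partial(gg')=\partial(g)\cdot{}^{g}\partial(g')$. So $\partial\circ p_{1}\circ\Theta$ sends $(g,z)$ to
\begin{equation}\label{three}
\partial(g)\cdot{}^{g}\partial\bigl(c(q(g))\bigr)\cdot{}^{g\,c(q(g))}\partial\bigl(c(z)^{40}\bigr).
\end{equation}
Since $c$ deforms into $A$, \eqref{a} gives $\partial\circ c\simeq12a$. The map $z\mapsto\partial(c(z)^{40})$ therefore represents $480a=0$, and the third factor in~\eqref{three} is null homotopic. The second factor is homotopic to $12\lambda$, where $\lambda(g)={}^{g}a(q(g))$.

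The maps $(g,z)\mapsto{}^{g}a(z)$ and $(g,z)\mapsto a(z)$ agree on $A\vee S^{7}$, and $(1,q)\colon A\to A\times S^{7}$ deforms into $A\vee S^{7}$ for dimensional reasons. Hence $\lambda|_{A}\simeq a\circ q|_{A}\simeq\partial_{A}$. So $\lambda-\partial$ comes from $\pi_{10}(\Omega^{3}G)$, which has exponent $4$. Therefore $12\lambda=12\partial$, and the lemma follows.
\end{proof}

\section{The proof of Theorem~\ref{integral}}

\begin{proposition}\label{signs}
Let $M$ be orientable and let $m=m(M)$. Suppose that $(5,k)=(5,\ell)$ and $\ell\equiv\pm k\pmod{m/5}$. Then $\g_{k}(M)$ and $\g_{\ell}(M)$ are fibre homotopy equivalent.
\end{proposition}

\begin{proof}
Choose $\varepsilon=\pm1$ with $\ell\equiv\varepsilon k\pmod{m/5}$, and choose $u$ prime to $5$ with $\ell\equiv uk\pmod5$. Define self-maps $e$ of $\Omega^{3}_{0}G$ and $e'$ of $G^{L}$ by
\[
e(x)=x^{\varepsilon}\cdot\rho(x)^{u-\varepsilon},\qquad e'(y)=y^{\varepsilon}.
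\]
On homotopy groups, $e$ is multiplication by $\varepsilon$ on the kernel of $\rho_{*}$ and by $u$ on its image. So $e$ is a homotopy equivalence by Lemma~\ref{rho}(a). By Lemma~\ref{rho}(c), $e\circ f^{*}\simeq f^{*}\circ e'$. By Lemma~\ref{rho}(b), $e\circ k\partial\simeq k'\partial$, where $k'=(\varepsilon+16(u-\varepsilon))k$. We therefore have a homotopy commutative diagram
\[
\begin{CD}
G@>{k\partial}>>\Omega^{3}_{0}G@<{f^{*}}<<G^{L}\\
@| @VV{e}V @VV{e'}V\\
G@>{k'\partial}>>\Omega^{3}_{0}G@<{f^{*}}<<G^{L}
\end{CD}
\]
whose vertical maps are homotopy equivalences. It induces an equivalence $E(k\partial)\simeq E(k'\partial)$ over $G$. Now $k'\equiv\varepsilon k\pmod8$ and $k'\equiv uk\pmod5$, so $k'\equiv\ell\pmod m$. Lemma~\ref{shear} and Theorem~\ref{order} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{integral}]
In all three parts, the condition $(m,k)=(m,\ell)$ is necessary by Corollary~\ref{lower} and Theorem~\ref{order}. Assume now that it holds.

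(a) If $M$ is not orientable then $k\equiv\ell\pmod2$, and the two bundles are isomorphic. If $M$ is orientable but not Spin then $m/5=4$. The equality $(4,k)=(4,\ell)$ implies $\ell\equiv\pm k\pmod4$, so Proposition~\ref{signs} applies.

(b) Here $m/5=8$. If $k$ is even, the equality $(8,k)=(8,\ell)$ implies $\ell\equiv\pm k\pmod8$. So Proposition~\ref{signs} applies under either hypothesis.

(c) By (a) and (b), we may assume that $M$ is Spin, that $k$ and $\ell$ are odd, and that $\ell\not\equiv\pm k\pmod8$. Then $\ell\equiv\pm13k\pmod8$, so $\g_{\ell}(M)\simeq\g_{13k}(M)$ by (b). For any $n$, the space $\g_{n}(M)\times S^{7}$ is the homotopy pullback of $n\partial\circ p_{1}$ and $f^{*}$. By Lemma~\ref{theta}, $k\partial\circ p_{1}\circ\Theta\simeq13k\partial\circ p_{1}$, where $\Theta$ is a homotopy equivalence. Hence
\[
\g_{k}(M)\times S^{7}\simeq\g_{13k}(M)\times S^{7}\simeq\g_{\ell}(M)\times S^{7}.\qedhere
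\]
\end{proof}

\end{document}
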